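\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{LLN and CLT for unbalanced P\'olya urns\\ with infinitely many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study P\'olya urns with an arbitrary Borel space of colours, in which the mass added at a draw is random and depends on the colour drawn. With infinitely many colours, general fluctuation theorems have been available only when this mass is constant. We prove them without that restriction. There are three regimes. In the small one the limit is Gaussian on the scale $\sqrt n$. In the critical one it is Gaussian after a logarithmic correction. In the large one the fluctuations are of a higher power of $n$ and have random amplitudes, which almost surely do not vanish. We also prove a strong law of large numbers that needs neither a Lyapunov function nor a rate of mixing.

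The results apply to the Aldous--Flannery--Palacios algorithm for quasi-stationary distributions. We show that it converges for every irreducible $\lambda$-positive process with a quasi-stationary distribution. For Brownian motion in any bounded domain we find its exact rate. In dimension four and higher this rate is slower than $t^{-1/2}$, whatever the domain.

\medskip\noindent
MSC: primary 60F05, 60F15; secondary 60J80, 65C05\\
Keywords: Measure-valued P\'olya urn, Central limit theorem, Quasi-stationary distribution.
\end{abstract}

\section{Introduction}

We consider an urn whose content is a finite measure on a space of colours $E$. It starts from a measure $U_0\ne0$. At step $n+1$ a colour $x$ is drawn from $U_n/|U_n|$, where $|U_n|:=U_n(E)$, and an independent copy of a random finite measure $R_x$ is added to the urn. The urn is \emph{balanced} if all the masses $|R_x|$ equal one deterministic constant. We do not assume this.

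The average effect of a draw is described by the operator $Af(x):=\E\ip{R_x}{f}$. Suppose that its Perron eigenvalue is $1$, which is a matter of scaling, and let $\nu$ be the corresponding probability eigenmeasure. One expects the law of large numbers
\begin{equation}\label{eq:lln}
n^{-1}\ip{U_n}{f}\to\ip{\nu}{f}\quad\text{a.s.}
\end{equation}
Theorem \ref{thm:lln} proves this under irreducibility, positive recurrence and a logarithmic moment condition. Our main subject is the fluctuations
\begin{equation}\label{eq:fluct}
\ip{U_n}{f}-n\ip{\nu}{f}.
\end{equation}
Let $\theta$ be the largest real part in the rest of the spectrum of $A$, as seen by $f$. The first $k$ draws create noise of size $\sqrt k$, and by step $n$ this noise has been amplified by $(n/k)^\theta$. Whether early or late draws matter thus depends on the sign of $\theta-1/2$.

\begin{description}
\item[Small urns: $\theta<1/2$.] This is Theorem \ref{thm:small}. Late draws dominate. The normalisation is $\sqrt n$, and the limit is Gaussian and independent of $U_0$.
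\item[Critical urns: $\theta=1/2$.] This is Theorem \ref{thm:critical}. All scales of $k$ contribute. The limit is again Gaussian, with normalisation $\sqrt{n\log n}$ when there are no Jordan blocks.
\item[Large urns: $\theta>1/2$.] This is Theorem \ref{thm:large}. Early draws dominate. The fluctuations have order $n^\theta$, again up to Jordan blocks, and their amplitudes are built from martingale limits.
\end{description}

For finitely many colours this picture is classical and does not need balance \cite{AK,Ja}. Urns with a general colour space were introduced by Bandyopadhyay and Thacker \cite{BT} and by Mailler and Marckert \cite{MM}, who proved convergence in probability for balanced ergodic urns. Almost sure convergence was then obtained under uniform ergodicity \cite{BJT} and, for unbalanced urns, under Lyapunov and uniform convergence conditions \cite{MV}. The work closest to ours is that of Janson, Mailler and Villemonais \cite{JMV}. They established the three regimes for balanced urns under a quasi-compactness assumption, and the unbalanced case was left open. As far as we know it has remained so. The recent paper \cite{De} relaxes balance in a different question, the moments of urns with finitely many colours.

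Balance excludes one of the main applications of these urns. Aldous, Flannery and Palacios \cite{AFP} proposed to compute the quasi-stationary distribution of a killed Markov process by restarting it, after each death, from a point chosen according to its own past occupation measure. This is an urn in which $|R_x|$ is the random lifetime. Its fluctuations have been analysed on finite state spaces \cite{BC,BGZ}. On general spaces, convergence has been proved under compactness or Lyapunov assumptions \cite{BCP,WRS,MV}, and for diffusions in smooth bounded domains \cite{BCV}. Theorem \ref{thm:afp} needs only $\lambda$-positivity. Theorem \ref{thm:bm} determines the fluctuations for Brownian motion in an arbitrary bounded domain, where the threshold is $\lambda_2=2\lambda_1$ in terms of the Dirichlet eigenvalues.

The proofs of the fluctuation theorems resemble in outline the argument that Adamczak and Mi\l o\'s \cite{AM} used for the three regimes of the branching Ornstein--Uhlenbeck process. One cuts the evolution at an intermediate time. Conditionally on the state at the cut, the later noise is asymptotically Gaussian. The state itself is carried forward by the mean dynamics, and it either fades or survives as a martingale limit. For branching Markov processes observed at deterministic times, their results have been widely extended \cite{RSZ,DH}. An urn is also a branching process after the embedding of Athreya and Karlin \cite{AK}, but it is observed at random times, as in \cite{Ja}. Here the cut has a second use: the state at the cut already predicts the time of the $n$-th draw. This takes the place of balance.

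The strong law combines the spine of \cite{LPP,BK}, the splitting of Athreya--Ney and Nummelin \cite{AN,Nu}, and counting with random characteristics as in \cite{Ne}. We show that the errors made between regenerations are square summable in time under a first moment only. A Tauberian theorem then replaces the rate of mixing.

Section \ref{sec:def} fixes notation and assumptions, and Section \ref{sec:results} states the results. Section \ref{sec:proofs} and the Appendix contain the proofs.

\section{Definitions and notation}\label{sec:def}

\subsection{Notation}

The space $E$ is standard Borel. Each $R_x$ is a random finite nonnegative measure whose law depends measurably on $x$. We write $\ip{m}{f}=\int f\dd m$, and $\lesssim$ for an inequality up to a constant factor. Convergence in law is \emph{mixing} if it holds, with the same limit, conditionally on every event of positive probability.

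Throughout we assume that there are a function $h:E\to(0,\infty)$ and a probability measure $\nu$ with
\begin{equation}\label{eq:perron}
Ah=h,\qquad \nu A=\nu,\qquad \ip{\nu}{h}=1.
\end{equation}
A Perron eigenvalue $\rho\ne1$ is reduced to this case by dividing $U_0$ and every $R_x$ by $\rho$. The Markov kernel $\hat A(x,\mathrm dy):=A(x,\mathrm dy)h(y)/h(x)$ has the invariant law $\pi:=h\nu$. We put $\T_t:=e^{tA}$ and
\[
Lf:=Af-\ip{\nu}{f},\qquad f_t:=e^{tL}f,\qquad \Gamma f(x):=\E\big|\ip{R_x}{f}-\ip{\nu}{f}\big|^2,\qquad Q(f):=\ip{\nu}{\Gamma f}.
\]
Note that $\ip{\nu}{Lf}=0$, and that $L=A$ on functions of $\nu$-mean zero.

\subsection{Assumptions}

The strong law uses the following two conditions.
\begin{description}
\item[(I)] If $\nu(C)>0$, then $\sum_{n\ge1} A^n1_C(x)>0$ for every $x$.
\item[(L)] $\displaystyle\int\nu(\mathrm dx)\,\E\int R_x(\mathrm dy)\,h(y)\log^+\frac{\ip{R_x}{h}}{h(y)}<\infty$.
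\end{description}
The fluctuation theorems use two others instead.
\begin{description}
\item[(M)] There are $V:E\to[1,\infty)$ and $q>2$ such that $\ip{U_0}{V^q}<\infty$ and, uniformly in $x$ and $t\ge0$,
\[
\E\ip{R_x}{V}^q\lesssim V(x)^q,\qquad \T_tV\lesssim e^tV,\qquad \T_t(V^q)\lesssim e^tV^q.
\]
\item[(E)] For every $x$ we have $e^{-t}\T_tg(x)\to h(x)\ip{\nu}{g}$, either
\begin{enumerate}
\item[(a)] for all bounded measurable $g$, or
\item[(b)] for all bounded continuous $g$. In this case $E$ is Polish, $V$ is continuous, and the law of $R_x$ is continuous in $x$ for the weak topology on finite measures.
\end{enumerate}
\end{description}
We denote by $\B$ the Banach space of complex functions with $\|f\|:=\sup|f|/V<\infty$ that are measurable in case (a) and continuous in case (b).

\paragraph{Basic facts on the urn in continuous time}
We arrange the draws in a family tree. The first generation is a Poisson process on $\R_+\times E$ with intensity $\mathrm dt\otimes U_0$. A draw $i$ with time $\tau_i$ and colour $Y_i$ receives an independent replacement $R^i$ with the law of $R_{Y_i}$. Its children form a Poisson process with intensity $1_{t>\tau_i}\mathrm dt\otimes R^i$. Let
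\[
Z_t:=U_0+\sum_{\tau_i\le t}R^i,\qquad N_t:=\#\{i:\tau_i\le t\},\qquad W_t:=e^{-t}\ip{Z_t}{h},
\]
and let $(\F_t)$ be the natural filtration. Draws occur with intensity $\mathrm dt\,Z_t(\mathrm dx)$. Hence we may take $U_n=Z_{\tau^{(n)}}$, where $\tau^{(n)}$ is the time of the $n$-th draw. The process $Z$ is Markov, and a sum of initial measures evolves as a sum of independent copies.

\begin{fact}\label{fact:basic}
{\rm(i)} We have $\E Z_t=U_0\T_t$. If $\ip{U_0}{h}<\infty$, then $W_t$ is a martingale, and its limit $W$ is a.s.\ positive provided $\E W>0$.

{\rm(ii)} Assume {\rm(M)} and {\rm(E)}. Then $L$ is bounded on $\B$, $W>0$ a.s., and $\tau^{(n)}-\log n+\log W\to0$ in probability. For every compact $\mathcal K\subset\B$,
\begin{equation}\label{eq:uniform}
\E\sup_{g\in\mathcal K}\big|e^{-t}\ip{Z_t}{\Gamma g}-WQ(g)\big|\to0.
\end{equation}
\end{fact}

This is proved in the Appendix.

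\section{Results}\label{sec:results}

We begin with the first order.

\begin{theorem}\label{thm:lln}
Assume {\rm(I)} and {\rm(L)}, and let $F\ge0$ be $\nu$-integrable. There is a function $\Phi:E\to(0,\infty]$, with $\Phi+A\Phi<\infty$ $\nu$-a.e., such that \eqref{eq:lln} holds whenever $\ip{U_0}{\Phi}<\infty$ and $|f|\lesssim1+F$.

If moreover $\hat A$ is Harris recurrent and $\inf h>0$, then $\ip{U_n}{f}/|U_n|\to\ip{\nu}{f}$ a.s.\ for every bounded $f$ and every $U_0$ with $\ip{U_0}{h}<\infty$.
\end{theorem}

\begin{rem}
When $E$ is countable and $A$ is irreducible, the first part covers every finitely supported $U_0$. By Jensen's inequality, (L) holds if $\int\E[\ip{R_x}{h}\log^+|R_x|]\,\nu(\mathrm dx)<\infty$. In particular it holds when the masses $|R_x|$ are bounded, however fast $h$ grows. So every balanced urn with a positive Harris recurrent kernel converges almost surely.
\end{rem}

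In the next three subsections we assume (M) and (E), and $f\in\B$ is real.

\subsection{Small urns: $\theta<1/2$}

\begin{theorem}\label{thm:small}
Suppose that $\int_0^\infty e^{-t}\|f_t\|^2\dd t<\infty$. Then
\[
\frac{\ip{U_n}{f}-n\ip{\nu}{f}}{\sqrt n}\to^d\mathcal N(0,\sigma_f^2),\qquad \sigma_f^2:=\int_0^\infty e^{-t}Q(f_t)\dd t,
\]
and the convergence is mixing.
\end{theorem}

\begin{rem}
The variance is positive unless $\ip{R_x}{f}=\ip{\nu}{f}$ a.s.\ for $\nu$-a.e.\ $x$. The admissible functions form a linear space, so the convergence is joint in $f$. When $f=1$ is admissible, the theorem describes the total mass, which is deterministic in a balanced urn.
\end{rem}

\subsection{Critical urns: $\theta=1/2$}

We say that $f$ has \emph{type} $(\theta,\kappa)$, where $\kappa\ge1$ is an integer, if it is a finite sum $f=g^0+\sum_{j\ge1}g^j$ of elements of $\B$ such that
\[
\|e^{tL}g^0\|\lesssim e^{\theta't}\ \text{ for some }\theta'<\theta,\qquad (L-z_j)^\kappa g^j=0\ \text{ for }j\ge1,
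\]
with distinct numbers $z_j=\theta+\ii\omega_j$. We then put $\varphi_j:=(L-z_j)^{\kappa-1}g^j/(\kappa-1)!$, so that $L\varphi_j=z_j\varphi_j$.

\begin{theorem}\label{thm:critical}
Suppose that $f$ has type $(1/2,\kappa)$. Then
\[
\frac{\ip{U_n}{f}-n\ip{\nu}{f}}{\sqrt{n(\log n)^{2\kappa-1}}}\to^d\mathcal N\Big(0,\ \frac1{2\kappa-1}\sum_jQ(\varphi_j)\Big),
\]
and the convergence is mixing.
\end{theorem}

\begin{rem}
By Jensen's inequality,
\begin{equation}\label{eq:Qpos}
Q(\varphi_j)\ge|z_j|^2\ip{\nu}{|\varphi_j|^2}.
\end{equation}
The limit is therefore degenerate only if every $\varphi_j$ vanishes $\nu$-a.e.
\end{rem}

\subsection{Large urns: $\theta>1/2$}

\begin{theorem}\label{thm:large}
Suppose that $f$ has type $(\theta,\kappa)$ with $\theta>1/2$. There are complex random variables $J_j$ such that
\[
\frac{\ip{U_n}{f}-n\ip{\nu}{f}}{n^\theta(\log n)^{\kappa-1}}-\sum_jn^{\ii\omega_j}J_j\to0\quad\text{in probability.}
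\]
The convergence is almost sure if $h\in\B$ and $\|e^{tL}h\|\lesssim e^{(1-\delta)t}$ for some $\delta>0$. If $\ip{\nu}{|\varphi_j|}>0$, then $J_j\ne0$ almost surely.
\end{theorem}

\subsection{Quasi-stationary distributions}

Let $(B_t)$ be a right-continuous Markov process on a Polish space. It has a lifetime $\zeta\in(0,\infty)$, semigroup $P_t$ and Green operator $G=\int_0^\infty P_t\dd t$. The algorithm of \cite{AFP} runs $B$ from a point $x$. At each death it restarts $B$ from a point sampled from $\mu_t$, the normalised occupation measure of the whole trajectory up to the current time $t$.

We call $B$ \emph{$\lambda$-positive with quasi-stationary distribution $\nu$} if $\lambda>0$, $\nu$ is a probability measure, and for some $h:E\to(0,\infty)$
\[
P_th=e^{-\lambda t}h,\qquad \nu P_t=e^{-\lambda t}\nu,\qquad \ip{\nu}{h}=1.
\]
We call it \emph{irreducible} if $G1_C>0$ everywhere whenever $\nu(C)>0$.

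\begin{theorem}\label{thm:afp}
Let $B$ be irreducible and $\lambda$-positive with quasi-stationary distribution $\nu$. Then for $\nu$-a.e.\ starting point and every bounded measurable $f$ we have $\ip{\mu_t}{f}\to\ip{\nu}{f}$ a.s.
\end{theorem}

Such a process may have infinitely many quasi-stationary distributions, as subcritical branching processes do. The algorithm then selects $\nu$.

Now let $B$ be Brownian motion killed on leaving a bounded connected open set $\mathcal D\subset\R^d$. No regularity of the boundary is required. Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta/2$. The density of $\nu$ is proportional to the first eigenfunction.

Fix a bounded measurable real $f$ that is not a.e.\ constant, and put $\tilde f:=f-\ip{\nu}{f}$. Let $\Lambda>\lambda_1$ be the smallest eigenvalue whose eigenspace is not orthogonal to $\tilde f$ in $L^2(\mathcal D,\mathrm dx)$, and let $\varphi$ be the projection of $\tilde f$ on that eigenspace. For generic $f$ we have $\Lambda=\lambda_2$.

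\begin{theorem}\label{thm:bm}
For every starting point in $\mathcal D$ the following hold as $t\to\infty$.
\begin{enumerate}
\item[\rm(i)] If $\Lambda>2\lambda_1$, then, with $\tilde f_v=e^{v\lambda_1G}\tilde f$,
\[
\sqrt t\,\ip{\mu_t-\nu}{f}\to^d\mathcal N\Big(0,\ 2\int_0^\infty e^{-v}\ip{\nu}{\tilde f_v\,G\tilde f_v}\dd v\Big).
\]
\item[\rm(ii)] If $\Lambda=2\lambda_1$, then $\sqrt{t/\log t}\,\ip{\mu_t-\nu}{f}\to^d\mathcal N\big(0,\ip{\nu}{\varphi^2}/\lambda_1\big)$.
\item[\rm(iii)] If $\Lambda<2\lambda_1$, then $t^{1-\lambda_1/\Lambda}\ip{\mu_t-\nu}{f}$ converges a.s.\ to a finite nonzero limit.
\end{enumerate}
The variances in {\rm(i)} and {\rm(ii)} are positive.
\end{theorem}

\begin{rem}
For a cube $\lambda_2/\lambda_1=1+3/d$. A generic $f$ is thus in case (i) for $d\le2$, in case (ii) for $d=3$, and in case (iii) for $d\ge4$. Among all bounded domains, $\lambda_2/\lambda_1$ is largest for the ball \cite{AB}, where for $d=4$ it is about $1.80$. Also $\lambda_2/\lambda_1\le1+4/d$ by the Payne--P\'olya--Weinberger inequality (see \cite{AB}). So for $d\ge4$ a generic $f$ is in case (iii) in \emph{every} domain, and its error decays no faster than $t^{-4/(d+4)}$.
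\end{rem}

\subsubsection*{General remarks}

\begin{rem}
Suppose that, for some $\theta_0<1/2$, the spectrum of $L$ in $\{\operatorname{Re}z\ge\theta_0\}$ consists of finitely many poles of the resolvent. By spectral projection, every real $f\in\B$ then falls under one of Theorems \ref{thm:small}, \ref{thm:critical} and \ref{thm:large}. This is the unbalanced counterpart of the trichotomy in \cite{JMV}. Positive activities $a(x)$ can be included by passing to the urn $aU_n$. Unlike \cite{JMV,MV}, we do not allow mass to be removed.
\end{rem}

\begin{rem}
Our hypotheses concern a single orbit $(f_t)$, so they can be checked by the coupling of \cite{AM} when there is no quasi-compactness. For example, let $R$ be a random measure on the unit ball of $\R^d$ with $\E|R|=1$ and $\E|R|^3<\infty$. Fix $0<a<1$, and let $R_x$ be $R$ translated by $ax$. Then (M) and (E)(b) hold on a large closed ball, with $V=h=1$. Two chains with kernel $A$ driven by the same noise differ by $a^n(x-x')$ after $n$ steps. Hence for $f\in C^2$,
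\[
A^nf=\ip{\nu}{f}+a^n\varphi+O(a^{2n}),\qquad \varphi(x):=\ip{\nu}{\nabla f}\cdot\Big(x-\int y\,\nu(\mathrm dy)\Big).
\]
So $f$ has type $(a,1)$, and the transition is at $a=1/2$.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{The spine}

Assume $\ip{U_0}{h}<\infty$, and let $\xi_1$ have law $hU_0/\ip{U_0}{h}$. Given $\xi_k$, let $\hat R^k$ have the law of $R_{\xi_k}$ reweighted by $\ip{R_{\xi_k}}{h}/h(\xi_k)$. Given $\hat R^k$, let $\xi_{k+1}$ have law $h\hat R^k/\ip{\hat R^k}{h}$. Then $(\xi_k)$ is a Markov chain with kernel $\hat A$. Let $\hat\tau_1<\hat\tau_2<\dots$ be an independent Poisson process of rate one.

Write $j\preceq i$ if $j$ is $i$ or an ancestor of $i$, and put $w_i:=e^{-\tau_i}\ip{R^i}{h}$. Campbell's formula, applied $n$ times, gives for every $\Theta\ge0$
\begin{equation}\label{eq:mto}
\E\sum_{i\text{ in generation }n}w_i\,\Theta\big((\tau_j,Y_j,R^j)_{j\preceq i}\big)=\ip{U_0}{h}\,\E\,\Theta\big((\hat\tau_k,\xi_k,\hat R^k)_{k\le n}\big).
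\end{equation}
For a function $\psi(x,R)\ge0$, put $\psi_i:=\psi(Y_i,R^i)$ and $\bar\psi(x):=\E\psi(x,R_x)$. If $\Theta$ does not depend on the last replacement, we may replace $w_i$ by $e^{-\tau_i}\psi_i$ on the left and insert the factor $(\bar\psi/h)(\xi_n)$ on the right.

\begin{lemma}\label{lem:Wpos}
Under {\rm(L)} there is a $\nu$-null set $E_0$ such that $W>0$ a.s.\ whenever $U_0(E_0)=0$.
\end{lemma}

\begin{proof}
First start the spine from $\pi$, so that $a_k:=\ip{\hat R^k}{h}$ is stationary. We have
\[
\log^+\frac{a_k}{a_{k+1}}\le\log^+\frac{a_k}{h(\xi_{k+1})}+\frac{h(\xi_{k+1})}{a_{k+1}}.
\]
The mean of the first term is the integral in (L), and the mean of the second is at most one. By Birkhoff's theorem $k^{-1}\log(a_1/a_k)$ converges a.s.\ in $[-\infty,\infty)$. The limit is zero, because the law of $a_k$ does not depend on $k$. Since $\hat\tau_k/k\to1$, the sum $\Sigma:=\sum_ke^{-\hat\tau_k}a_k$ is a.s.\ finite. The same is therefore true from every starting colour outside a null set $E_0$.

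Now let $U_0(E_0)=0$. We have $W_t=e^{-t}\ip{U_0}{h}+\sum_{\tau_i\le t}e^{-(t-\tau_i)}w_i$. Let $W^b_t$ be the part of this sum over those $i$ with $\sum_{j\preceq i}w_j\le b$. By \eqref{eq:mto}, the rest of the sum has mean at most
\[
\ip{U_0}{h}\sum_n\P(\hat\tau_n\le t<\hat\tau_{n+1},\ \Sigma>b)\le\ip{U_0}{h}\P(\Sigma>b).
\]
By the Mecke formula, given the lineage of $i$, the remaining draws are the ordinary progeny of $U_0$ and of the measures $R^j$, $j\preceq i$. The conditional mean of $W_t$ is thus $\ip{U_0}{h}+\sum_{j\preceq i}w_j$. Hence
\[
\E(W_t^b)^2\le\E W_t^bW_t\le\ip{U_0}{h}(\ip{U_0}{h}+b).
\]
So $(W_t)$ is uniformly integrable, and Fact \ref{fact:basic}(i) applies.
\end{proof}

\subsection{LLN}

\paragraph{Proof of Theorem \ref{thm:lln}.}
Let $\psi^*(x,R):=1+\ip{R}{1+h+F}$, and call $\psi\ge0$ \emph{admissible} if $\bar\psi\lesssim\bar\psi^*$. Put $S_t(\psi):=\sum_{\tau_i\le t}\psi_i$. We will construct $\Phi$ and show that, if $\ip{U_0}{\Phi}<\infty$, then $W>0$ a.s.\ and
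\begin{equation}\label{eq:goal}
e^{-t}S_t(\psi)\to W\ip{\nu}{\bar\psi}\quad\text{a.s.\ for every admissible }\psi.
\end{equation}
Taking $\psi=1$ and $\psi=\ip{R}{f^\pm}$ then gives \eqref{eq:lln}.

\medskip\noindent\emph{Step 1: regeneration.}
By (I) the kernel $\hat A$ is $\pi$-irreducible, so it has a small set \cite[Theorem 5.2.2]{MT}. That is, there are $\ell\ge1$, $\varepsilon>0$, a probability measure $\beta$ and a set $C$ with $\pi(C)>0$ such that $\hat A^\ell(x,\cdot)\ge\varepsilon\beta$ for $x\in C$. We shrink $C$ so that $h$ is bounded on it. Choose a measurable $p(x,y)\in[0,1]$ with $p(x,y)\hat A^\ell(x,\mathrm dy)=\varepsilon1_C(x)\beta(\mathrm dy)$.

Declare each draw a \emph{checkpoint} with probability $1/2$, independently. Suppose that $j$ is a checkpoint, and that the nearest checkpoint among its strict ancestors is a draw $i$ exactly $\ell$ generations above it. Then we \emph{mark} $j$ with probability $p(Y_i,Y_j)$, and call $i$ the \emph{sponsor} of that mark. The \emph{level} of a draw is the number of marks on its lineage, itself included.

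We decorate the spine in the same way. Given a mark at some index, the colour there has law $\beta$, and the later colours and marks evolve as if started afresh from a checkpoint. For such a start at index $0$, put
\[
\beta_n(\mathrm dx):=\P(\xi_n\in\mathrm dx,\ \text{no mark among }1,\dots,n),\qquad n\ge0.
\]
The two-sided stationary decorated spine is ergodic, and its marks have density $1/c:=2^{-\ell-1}\varepsilon\pi(C)$. Decomposing at the last mark gives
\begin{equation}\label{eq:kac}
\sum_{n\ge0}\beta_n=c\,\pi.
\end{equation}
For any initial law, the same decomposition shows that $\P(\xi_n\in\mathrm dx,\text{ some mark up to }n)\le c\,\pi(\mathrm dx)$. By \eqref{eq:mto}, the points $(\tau_i,Y_i)$ of positive level therefore have mean measure at most
\begin{equation}\label{eq:dom}
c\ip{U_0}{h}\,e^u\dd u\,\nu(\mathrm dx).
\end{equation}

For level zero define
\[
\Phi(x):=h(x)\,\E\Big[\sum_{n\ge1}(\bar\psi^*/h)(\xi_n)1_{\{\text{no mark up to }n\}}\,\Big|\,\xi_1=x\Big].
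\]
Then $\Phi\ge h$, and $\sum_{\text{level }0}e^{-\tau_i}\psi^*_i$ has mean $\ip{U_0}{\Phi}$. On the event that the first index is not a checkpoint the construction restarts at the second, so $A\Phi\le2\Phi$.

We check that $\Phi$ is finite a.e. For $n>\ell$, let $\beta_n'$ be the part of $\beta_n$ on which the $\ell$ indices before $n$ are not checkpoints. On this event the marks from $n$ onwards behave as on a lineage starting at $n$. Hence $\ip{\beta_n'}{\Phi/h}\le\sum_k\ip{\beta_k}{\bar\psi^*/h}=c\ip{\nu}{\bar\psi^*}<\infty$. Decomposing at the last mark gives $\sum_n\beta_n'=2^{-\ell}c\,\pi$, so $\Phi<\infty$ $\nu$-a.e.

Finally we set $\Phi=\infty$ on $E_0$. Since $\nu A=\nu$, the function $\Phi+A\Phi$ remains finite a.e. From now on $\ip{U_0}{\Phi}<\infty$. Then $W>0$ by Lemma \ref{lem:Wpos}, and $\E N_t<\infty$ by the two bounds above.

\medskip\noindent\emph{Step 2: clusters.}
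The \emph{cluster} of a checkpoint $i$ is the set of draws $j$ such that the last mark on the lineage of $j$ is sponsored by $i$. The clusters partition the draws of positive level. Fix an admissible $\psi$ and put
\[
\chi_i(v):=e^{-v}\sum_{j\text{ in the cluster of }i}\psi_j1_{\tau_j\le\tau_i+v},\qquad |\chi_i|:=\int\chi_i(v)\dd v,\qquad D_i:=e^{-\tau_i}|\chi_i|.
\]
In Steps 2--4, sums over $i$ run over checkpoints. Since $\sum_{\text{level }0}e^{-\tau_j}\psi_j<\infty$ a.s., dominated convergence gives
\begin{equation}\label{eq:clusters}
e^{-t}S_t(\psi)=\sum_ie^{-\tau_i}\chi_i(t-\tau_i)+o(1).
\end{equation}

Let $\mathcal G_i$ be generated by the whole decorated tree except $R^i$ and the descendants of $i$. Given $\mathcal G_i$, the law of $\chi_i$ depends only on $Y_i$. Put $\eta:=2^{-\ell}\varepsilon h1_C$ and $p_n(v):=e^{-v}v^n/n!$ for $v\ge0$. Formula \eqref{eq:mto}, applied below $i$, gives
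\[
\E[\chi_i(v)\mid\mathcal G_i]=\eta(Y_i)\sum_{n\ge0}\ip{\beta_n}{\bar\psi/h}\,p_{\ell+n}(v),\qquad \E[|\chi_i|\mid\mathcal G_i]=c\,\eta(Y_i)\ip{\nu}{\bar\psi}.
\]
Define, with value zero on the negative half-line,
\[
y(u):=e^{-u}\sum_{\tau_i\le u}\eta(Y_i),\qquad K_\psi:=\sum_{n\ge0}\ip{\beta_n}{\bar\psi/h}\,p_{\ell+n-1}.
\]
Then $\int K_\psi=c\ip{\nu}{\bar\psi}$. Because $p_{n+1}=p_0*p_n$,
\begin{equation}\label{eq:conv}
\sum_ie^{-\tau_i}\E[\chi_i(t-\tau_i)\mid\mathcal G_i]=y*K_\psi(t).
\end{equation}

The function $y$ is a.s.\ bounded. Indeed, the compensator of $e^uy(u)$ is at most $\int_0^u\ip{Z_v}{h}\dd v\le e^u\sup_vW_v$. As $\eta$ is bounded, the martingale part has variance $\lesssim e^u$. It is thus $o(e^u)$ a.s., by Doob's inequality and the Borel--Cantelli lemma.

\medskip\noindent\emph{Step 3: square summability.}
The checkpoints of level zero satisfy $\E\sum D_i\lesssim\ip{U_0}{\Phi}$. For the others we use \eqref{eq:dom} and the identity $\int_\R e^u\min(1,e^{-2u}a^2)\dd u=2a$. This gives
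\begin{equation}\label{eq:sq}
\E\sum_i\min(1,D_i^2)<\infty.
\end{equation}
In particular only finitely many $D_i$ exceed one. Each $\chi_i(v)$ tends to zero as $v\to\infty$, so these terms can be dropped from \eqref{eq:clusters}.

Let $\Delta_i(t)$ be $e^{-\tau_i}\chi_i(t-\tau_i)1_{D_i\le1}$ minus its conditional mean given $\mathcal G_i$. Take distinct checkpoints $i,j$ such that $j$ is not an ancestor of $i$. No checkpoint lies strictly between a mark and its sponsor. So the cluster of $i$ can meet the subtree of $j$ only if $j$ belongs to that cluster, and then the level of $j$ exceeds that of $i$ by one. Consequently, on the $\mathcal G_j$-measurable event that the two levels have the same parity, $\Delta_i(t)$ is $\mathcal G_j$-measurable. The terms within each parity class are therefore orthogonal. Summing first over finite sets of Ulam--Harris labels and using Fatou's lemma, we get
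\[
\E\Big(\sum_i\Delta_i(t)\Big)^2\le2\,\E\sum_ie^{-2\tau_i}\chi_i(t-\tau_i)^21_{D_i\le1}.
\]

Fix $\delta>0$. We have $\chi_i\le|\chi_i|$ and $\sum_{t\in\delta\mathbb N}\chi_i(t-\tau_i)\le|\chi_i|/(1-e^{-\delta})$. By \eqref{eq:sq}, the last display is summable over $t\in\delta\mathbb N$. With \eqref{eq:clusters} and \eqref{eq:conv} this shows that, a.s.\ along $\delta\mathbb N$,
\begin{equation}\label{eq:approx}
e^{-t}S_t(\psi)=y*K_\psi(t)-\epsilon(t)+o(1),\qquad \epsilon(t):=\sum_ie^{-\tau_i}\E[\chi_i(t-\tau_i)1_{D_i>1}\mid\mathcal G_i].
\end{equation}

\medskip\noindent\emph{Step 4: removing the truncation.}
Since $\epsilon\ge0$, every admissible $\psi$ satisfies
\begin{equation}\label{eq:max}
\limsup_{t\in\delta\mathbb N}e^{-t}S_t(\psi)\le c\|y\|_\infty\ip{\nu}{\bar\psi}.
\end{equation}
Fix $a,b>0$. As in \eqref{eq:conv}, the terms of $\epsilon(t)$ with $\tau_i\le t-a$ add up to at most
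\[
\|y\|_\infty\int K_\psi(v)\min(1,e^{v-a})\dd v.
\]
For large $t$ the other terms add up to at most $e^{a-t}S_t(r_b)$, where $r_b(x):=\E[|\chi_i|1_{|\chi_i|>b}\mid Y_i=x]$. The function $r_b$ is admissible because $r_b\lesssim h$, and $\ip{\nu}{r_b}\to0$ as $b\to\infty$. Apply \eqref{eq:max} to $r_b$, let $b\to\infty$, and then let $a\to\infty$. We find that $\epsilon(t)\to0$ along $\delta\mathbb N$.

The function $S_t(\psi)$ is monotone, and $y*K_\psi$ is bounded and uniformly continuous. Letting $\delta\to0$ along a sequence, we obtain
\begin{equation}\label{eq:final}
e^{-t}S_t(\psi)-y*K_\psi(t)\to0\quad\text{a.s.\ as }t\to\infty.
\end{equation}

\medskip\noindent\emph{Step 5: the Tauberian argument.}
Wiener's theorem \cite{Wi} states the following. Let $y$ be bounded, and let $K\in L^1(\R)$ have a Fourier transform without zeros. If $y*K(t)\to\alpha\int K$ as $t\to\infty$, then the same holds with any integrable kernel in place of $K$.

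Take $K=K_\psi$ for $\psi=\ip{R}{h}$. By \eqref{eq:final}, $y*K(t)\to W=(W/c)\int K$. Here $\ip{\beta_n}{\bar\psi/h}=\P(\Upsilon>n)$, where $\Upsilon\ge1$ is the index of the next mark. For $\omega\ne0$ put $z=1/(1+\ii\omega)$, so that $0<|z|<1$. Then
\[
\int e^{-\ii\omega v}K(v)\dd v=z^\ell\sum_{n\ge0}\P(\Upsilon>n)z^n=z^\ell\,\frac{1-\E z^\Upsilon}{1-z}\ne0.
\]
At $\omega=0$ the transform equals $c$. So $y*K_\psi(t)\to W\ip{\nu}{\bar\psi}$ for every admissible $\psi$, and \eqref{eq:goal} follows.

\medskip\noindent\emph{Step 6: the Harris case.}
Let $\inf h>0$, so that $|Z_t|\lesssim\ip{Z_t}{h}$ and there is no explosion. At a time $s$, split $Z_s$ into its restrictions to $\{\Phi\le b\}$ and $\{\Phi>b\}$. The progeny of the first part satisfies \eqref{eq:goal}. The contribution of the second part to $W_t$, $t\ge s$, is a nonnegative martingale with mean
\[
\ip{hU_0}{e^{s(\hat A-I)}1_{\{\Phi>b\}}}.
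\]
By Harris recurrence this mean tends to $\ip{U_0}{h}\pi(\Phi>b)$ as $s\to\infty$, which is small for large $b$. Doob's inequality now gives $e^{-t}\ip{Z_t}{f}\to W\ip{\nu}{f}$ a.s.\ for every bounded $f$. For large $s$ and $b$ the first part is nonzero with positive probability, so $\E W>0$ and hence $W>0$ a.s. It remains to divide by the same limit for $f=1$. \qed

\subsection{The linear equation and moments}

We now assume (M) and (E), and put $X_t(g):=\ip{Z_t}{g}-N_t\ip{\nu}{g}$. The quantity \eqref{eq:fluct} equals $X_{\tau^{(n)}}(f)$. For a $\B$-valued integrand $g(u)$ define the compensated sum
\[
\int_s^t\mathrm dM_u(g(u)):=\sum_{s<\tau_i\le t}\ip{R^i-\nu}{g(\tau_i)}-\int_s^t\ip{Z_u}{Lg(u)}\dd u.
\]
For an $\F_s$-measurable integrand this is a martingale with bracket $\int\ip{Z_u}{\Gamma g(u)}\dd u$. By (M) we have $\Gamma g\lesssim\|g\|^2V^2$ and
\begin{equation}\label{eq:Vq}
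\E[\ip{Z_u}{V^q}\mid\F_s]\lesssim e^{u-s}\ip{Z_s}{V^q}.
\end{equation}
So if $\|g(u)\|\le b(u)$ for a deterministic $b$, then
\begin{equation}\label{eq:L2}
\E\Big|\int_s^t\mathrm dM_u(g(u))\Big|^2\lesssim\int_s^te^ub(u)^2\dd u.
\end{equation}

Since $\ip{\nu}{Lg}=0$, we have $\ip{Z_u}{Lg}=X_u(Lg)$. Thus $X$ solves a linear equation, although the urn is unbalanced:
\begin{equation}\label{eq:sde}
X_t(g)=X_s(g)+\int_s^tX_u(Lg)\dd u+\int_s^t\mathrm dM_u(g).
\end{equation}
Differentiating $u\mapsto X_u(g_{t-u})$ between draws gives the decomposition at time $s$,
\begin{equation}\label{eq:cut}
X_t(g)=X_s(g_{t-s})+\int_s^t\mathrm dM_u(g_{t-u}).
\end{equation}
We will often use that $\|g_{t+v}\|\le e^{\|L\||v|}\|g_t\|$ for all real $v$.

\begin{lemma}\label{lem:as}
If $\|g_t\|\lesssim e^{\theta't}$ and $\theta>\max(\theta',1/2)$, then $e^{-\theta t}X_t(g)\to0$ a.s.
\end{lemma}

\begin{proof}
By \eqref{eq:cut} with $s=0$ and \eqref{eq:L2}, the second moments of $X_t(g)$ and $X_t(Lg)$ are $\lesssim(1+t)e^{\max(2\theta',1)t}$. By \eqref{eq:sde} and Doob's inequality, the same bound holds for $\sup_{0\le v\le1}|X_{t+v}(g)|$. The Borel--Cantelli lemma finishes the proof.
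\end{proof}

\subsection{Weak convergence facts}

The first lemma is a conditional form of the martingale central limit theorem. It says that the noise created after the cut is Gaussian.

\begin{lemma}\label{lem:gauss}
Let $s=s(t)\to\infty$, and let $\mathcal K\subset\B$ be a compact set of real functions. For $u\ge s$ let $b_t(u)\in\R$ and $k_t(u)\in\mathcal K$ be $\F_s$-measurable. Suppose that $|b_t|$ is dominated by deterministic functions that are bounded in $L^2\cap L^\infty$ uniformly in $t$. Put
\[
I_t:=\int_s^\infty e^{-u/2}b_t(u)\dd M_u(k_t(u)),\qquad v_t:=\int_s^\infty b_t(u)^2Q(k_t(u))\dd u.
\]
Then $\E[e^{\ii\alpha I_t}\mid\F_s]-e^{-\alpha^2W_sv_t/2}\to0$ in $L^1$ for every $\alpha\in\R$.
\end{lemma}

\begin{proof}
We may take $\alpha=1$. Let $I(r)$ be the integral up to time $r$, and let $\langle I\rangle_r$ be its bracket. By \eqref{eq:uniform}, $\langle I\rangle_\infty-W_sv_t\to0$ in probability.

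Let $\Delta(u,x)$ be the jump of $I$ caused by a draw of colour $x$ at time $u$. Averaging over the replacement only, set
\[
\Psi_r:=\int_s^r\!\int\E\big[e^{\ii\Delta(u,x)}-1-\ii\Delta(u,x)\big]\,Z_u(\mathrm dx)\dd u.
\]
Then $\exp(\ii I(r)-\Psi_r)$ is a local martingale, and $|\Psi_r|\le\langle I\rangle_r/2$. With $q'=\min(q,3)$, Taylor's formula and (M) give
\[
\E\big|\Psi_\infty+\tfrac12\langle I\rangle_\infty\big|\lesssim\int_s^\infty e^{(1-q'/2)u}\dd u\to0.
\]

Fix $a>0$ and stop when the bracket reaches $a+1$. The stopped exponential is bounded and has conditional mean one. On the $\F_s$-measurable event $\{W_sv_t\le a\}$, its terminal value differs from $\exp(\ii I_t+W_sv_t/2)$ by a bounded quantity that tends to zero in probability. This proves the claim on that event. Since $W_sv_t$ is tight, we may let $a\to\infty$.
\end{proof}

The second lemma replaces the time of observation by a time known at the cut. Call a family of random times $(\tau_t^*)$ a \emph{clock} if $\tau_t^*-t+\log W\to0$ in probability. By Fact \ref{fact:basic}, the times $\tau^{(n)}$ form a clock indexed by $t=\log n$.

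\begin{lemma}\label{lem:clock}
Let $a(t)=t^\gamma e^{t/2}$ with $\gamma\ge0$. Suppose that
\[
\|f_t\|=o(a(t)),\qquad \int_0^te^u\|f_{t-u}\|^2\dd u\lesssim a(t)^2\quad(t\ge1).
\]
There is $s=s(t)\to\infty$, with $s=o(t)$, for which the following holds. Fix $K>0$, and let $T$ be the point of $[t-K,t+K]$ nearest to $t-\log W_s$. Then for every clock
\[
\frac1{a(t)}\Big(X_{\tau_t^*}(f)-\int_s^T\mathrm dM_u(f_{T-u})\Big)\to0\quad\text{in probability on }\{|\log W|<K\}.
\]
\end{lemma}

\begin{proof}
Let $s$ grow so slowly that $s=o(t)$ and $e^{(1+\|L\|)s}\|f_t\|=o(a(t))$. Constants may depend on $K$. We have $|X_s(g)|\lesssim(\ip{Z_s}{V}+N_s)\|g\|$, and the random factor has mean $\lesssim e^s$. Hence $\E|X_s(f_{T-s})|=o(a(t))$. By \eqref{eq:cut}, the claim holds with $T$ in place of $\tau_t^*$.

The same estimate applies to $Lf$ and to the times $T+v$ with $|v|\le1$. These times are $\F_s$-measurable, so \eqref{eq:cut} and \eqref{eq:L2} give $\E|X_{T+v}(Lf)|\lesssim a(t)$. Now apply \eqref{eq:sde} on $[T-\delta,T+\delta]$, with Doob's inequality conditionally on $\F_s$ and \eqref{eq:Vq}. For $\delta\le1$ this yields
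\[
\E\sup_{|v|\le\delta}|X_{T+v}(f)-X_T(f)|\lesssim\delta a(t)+\sqrt\delta\,e^{t/2}.
\]
On $\{|\log W|<K\}$ we have $\tau_t^*-T\to0$ in probability, which completes the proof.
\end{proof}

We prove the three fluctuation theorems for an arbitrary clock, with $e^t$ in place of $n$.

\subsection{CLT for small urns}

\paragraph{Proof of Theorem \ref{thm:small}.}
We have $e^{-t}\|f_t\|^2\lesssim\int_t^{t+1}e^{-v}\|f_v\|^2\dd v\to0$, so Lemma \ref{lem:clock} applies with $\gamma=0$. It remains to study $e^{-t/2}\int_s^T\mathrm dM_u(f_{T-u})$.

Fix $r>0$. By \eqref{eq:L2}, the part of this integral with $u<T-r$ has second moment at most $C_K\int_r^\infty e^{-v}\|f_v\|^2\dd v$. To the other part we apply Lemma \ref{lem:gauss} with
\[
b_t(u)=e^{(u-t)/2}1_{[T-r,T]}(u),\qquad k_t(u)=f_{T-u},\qquad \mathcal K=\{f_v:0\le v\le r\}.
\]
On $\{|\log W_s|\le K\}$ we have $W_se^{T-t}=1$, and hence
\[
W_sv_t=\int_0^re^{-v}Q(f_v)\dd v.
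\]
The random growth constant has cancelled. Let $t\to\infty$, then $r\to\infty$, and then $K\to\infty$. For every $O\in\bigcup_u\F_u$ we obtain
\[
\E\big[1_O\exp\big(\ii\alpha e^{-t/2}X_{\tau_t^*}(f)\big)\big]\to\P(O)\,e^{-\alpha^2\sigma_f^2/2}.
\]
This extends to all events by approximation. \qed

\subsection{Limit theorem for large urns}

\paragraph{Proof of Theorem \ref{thm:large}.}
The functions $L^kg^j$, with $k\ge0$ and $j\ge1$, span a finite-dimensional space. All eigenvalues of $L$ on it have real part $\theta$. For $g$ in this space, \eqref{eq:cut} shows that
\[
H_t(g):=X_t(e^{-tL}g)=X_0(g)+\int_0^t\mathrm dM_u(e^{-uL}g)
\]
is a martingale. By \eqref{eq:L2} and $\theta>1/2$ it is bounded in $L^2$. So the linear forms $H_t$ converge a.s.\ to a form $H_\infty$. Therefore
\[
X_t(g^j)=H_t(e^{tL}g^j)=t^{\kappa-1}e^{z_jt}\big(H_\infty(\varphi_j)+o(1)\big)\quad\text{a.s.}
\]
By Lemma \ref{lem:as}, $X_t(g^0)=o(e^{\theta t})$ a.s. Substituting the clock gives the asserted convergence, with
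\[
J_j:=W^{-z_j}H_\infty(\varphi_j).
\]
It is almost sure whenever the convergence defining the clock is. Under the additional hypothesis on $h$, Lemma \ref{lem:as} gives $W_t-e^{-t}N_t=e^{-t}X_t(h)\to0$ a.s. Then $\tau^{(n)}-\log n+\log W\to0$ a.s., as required.

Now suppose $\ip{\nu}{|\varphi_j|}>0$, and drop the index $j$. For a complex $\varrho$ of modulus one,
\[
\operatorname{Re}\Big(\varrho\,e^{(z-1/2)s}\big(H_\infty(\varphi)-H_s(\varphi)\big)\Big)
=\int_s^\infty e^{-u/2}e^{-(\theta-1/2)(u-s)}\dd M_u\big(\operatorname{Re}(\varrho\,e^{-\ii\omega(u-s)}\varphi)\big).
\]
By Lemma \ref{lem:gauss}, the conditional law of this variable given $\F_s$ converges weakly, in probability, to $\mathcal N(0,Wv)$, where
\[
v=\int_0^\infty e^{-(2\theta-1)u}Q\big(\operatorname{Re}(\varrho\,e^{-\ii\omega u}\varphi)\big)\dd u.
\]
By \eqref{eq:Qpos}, $v>0$ for at least one $\varrho\in\{1,\ii\}$. The largest atom of the conditional law then tends to zero in probability. It bounds $\P(H_\infty(\varphi)=0\mid\F_s)$ from above, because $H_s(\varphi)$ is $\F_s$-measurable. Hence $\P(H_\infty(\varphi)=0)=0$. \qed

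\subsection{CLT for critical urns}

\paragraph{Proof of Theorem \ref{thm:critical}.}
Put $k(v):=\sum_je^{\ii\omega_jv}\varphi_j$. These functions lie in a compact subset of $\B$, and in norm
\[
f_v=v^{\kappa-1}e^{v/2}\big(k(v)+o(1)\big).
\]
Since $f_v$ is real, $\operatorname{Im}k(v)\to0$. Lemma \ref{lem:clock} applies with $\gamma=\kappa-1/2$. By \eqref{eq:L2}, replacing $f_v$ by $v^{\kappa-1}e^{v/2}\operatorname{Re}k(v)$ changes $\int_s^T\mathrm dM_u(f_{T-u})$ by $o(a(t))$ in $L^2$.

We now apply Lemma \ref{lem:gauss} with
\[
b_t(u)=e^{(T-t)/2}\,t^{1/2-\kappa}(T-u)^{\kappa-1}1_{[s,T]}(u),\qquad k_t(u)=\operatorname{Re}k(T-u).
\]
On $\{|\log W_s|\le K\}$,
\[
W_sv_t=t^{1-2\kappa}\int_0^{T-s}v^{2\kappa-2}Q(k(v))\dd v+o(1)\to\frac1{2\kappa-1}\sum_jQ(\varphi_j).
\]
Here the mixed terms average out because the frequencies $\omega_j$ are distinct. We conclude as for Theorem \ref{thm:small}. \qed

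\subsection{The Aldous--Flannery--Palacios algorithm}

Put $R_x:=\lambda\int_0^\zeta\delta_{B_u}\dd u$, with $B_0=x$. Then $A=\lambda G$, and \eqref{eq:perron} holds. The occupation measure after $n+1$ lives, multiplied by $\lambda$, is the urn $U_n$. Its initial measure $U_0$ comes from the first life, on which we condition.

\paragraph{Proof of Theorem \ref{thm:afp}.}
Condition (I) is assumed, and (L) turns out to be automatic. Indeed, put $a:=\ip{R}{h}$ and use the inequality $\log^+z\le\lambda u+e^{-\lambda u}z$. Then
\[
\E_\nu\int_0^\zeta\lambda h(B_u)\log^+\frac{a}{h(B_u)}\dd u
\le\int_0^\infty\lambda^2ue^{-\lambda u}\dd u+\E_\nu[a]\int_0^\infty\lambda e^{-\lambda u}\dd u=2.
\]
Take $\Phi$ from Theorem \ref{thm:lln} with $F=0$. If $A\Phi(x)<\infty$, then $\ip{U_0}{\Phi}<\infty$ a.s., so \eqref{eq:lln} holds for bounded $f$. For $f\ge0$, between the two corresponding deaths,
\[
\ip{U_n}{f}/|U_{n+1}|\le\ip{\mu_t}{f}\le\ip{U_{n+1}}{f}/|U_n|.
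\]
Both bounds tend to $\ip{\nu}{f}$. \qed

\paragraph{Proof of Theorem \ref{thm:bm}.}
Here $\lambda=\lambda_1$, $h$ is a multiple of the first eigenfunction, and we take $V=1$. The killed heat kernel is dominated by the free one, so $P_1$ maps $L^2(\mathcal D)$ boundedly into the bounded functions. In particular the eigenfunctions are bounded, and $\zeta$ has exponential tails uniformly in the starting point.

Let $g$ be bounded and orthogonal to all eigenfunctions with eigenvalue below $\Lambda'$. Then $\|P_tg\|\lesssim e^{-\Lambda't}$. Since $G^ng=\int_0^\infty\frac{t^{n-1}}{(n-1)!}P_tg\dd t$, we get
\begin{equation}\label{eq:bm}
\|e^{tA}g\|\lesssim e^{t\lambda_1/\Lambda'}.
\end{equation}
For bounded $g$, the function $g-\ip{\nu}{g}h$ is orthogonal to $h$. So \eqref{eq:bm} gives (M) and (E)(a). Applied to $Lg$, it gives $\|e^{tL}g\|\lesssim e^{t\lambda_1/\lambda_2}$ for all bounded $g$. Applied to $\tilde f-\varphi$, it shows that $\tilde f$ has type $(\lambda_1/\Lambda,1)$, with the single eigenfunction $\varphi$.

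By Lemma \ref{lem:as} with $g=h$ and $g=1$, both $e^{-u}N_u$ and $e^{-u}|Z_u|$ tend a.s.\ to $W$. Hence the times
\[
\tau^*:=\inf\{u:|Z_u|>\lambda_1t\}
\]
form a clock indexed by $\log(\lambda_1t)$, and the convergence defining it is almost sure. By the exponential tails, the $n$-th life lasts $O(\log n)$ a.s. Therefore
\[
\lambda_1t\,\ip{\mu_t-\nu}{f}=X_{\tau^*}(\tilde f)+O(\log t)\quad\text{a.s.}
\]

For real $g$ with $\ip{\nu}{g}=0$, the Markov property gives $\Gamma g=2\lambda_1^2G(g\,Gg)$. Thus $Q(g)=2\lambda_1\ip{\nu}{g\,Gg}$. The three claims now follow from the three fluctuation theorems, applied to this clock. The variances are positive because $Q(\tilde f)\ge\ip{\nu}{(A\tilde f)^2}>0$ and $\varphi\ne0$. \qed

\section*{Appendix}

\begin{proof}[Proof of Fact \ref{fact:basic}]
(i) Generation $n$ contributes $U_0A^nt^n/n!$ to $\E Z_t$. This gives the mean, and with the Markov property it shows that $W_t$ is a martingale. Since $Z_s\ge U_0$, the process after time $s$ contains an independent copy of the original one. Hence $\P(W>0\mid\F_s)\ge\P(W>0)$. The left side tends a.s.\ to $1_{W>0}$, so $\P(W>0)\in\{0,1\}$.

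(ii) By (M) we have $AV\lesssim V$, $A(V^q)\lesssim V^q$ and $\E N_t\lesssim e^t$. Applying (E) to $1$ and to $\min(V^q,b)$ gives $h\lesssim V$ and $\ip{\nu}{V^q}<\infty$. So $L$ is bounded for the norm of $\B$.

In case (b) we also need $Ag$ and $\Gamma g$ to be continuous for $g\in\B$. Let $x_k\to x$. Truncating $g$ at height $b$ changes $\ip{R_{x_k}}{g}$ by $O(b^{1-q})$ in $L^1$, uniformly in $k$. Hence $\ip{R_{x_k}}{g}\to\ip{R_x}{g}$ in law. The $q$-th moments are bounded, so the first two moments converge.

Let $|g|\lesssim V$. The difference $\ip{Z_t}{g}-\ip{Z_s}{\T_{t-s}g}$ is the compensated sum of the jumps $\ip{R^i}{\T_{t-\tau_i}g}$ over $s<\tau_i\le t$. By (M) its second moment is
\[
\lesssim\int_s^te^{2(t-u)}e^u\dd u\le e^{2t-s}.
\]
Taking $g=h$ shows that $W_t\to W$ in $L^2$, so $W>0$ by (i). For $g$ as in (E), dominated convergence gives $e^{-t}\ip{Z_s}{\T_{t-s}g}\to W_s\ip{\nu}{g}$ in $L^1$ as $t\to\infty$. Letting $s\to\infty$ we obtain
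\[
e^{-t}\ip{Z_t}{g}\to W\ip{\nu}{g}\quad\text{in }L^1.
\]
By truncation and the bound $\E\ip{Z_t}{V^q}\lesssim e^t$, this extends to $|g|\lesssim V^2$, with $g$ continuous in case (b).

This proves \eqref{eq:uniform} for finite $\mathcal K$. On bounded subsets of $\B$, the expression inside the supremum is Lipschitz in $g$ with a constant $\lesssim e^{-t}\ip{Z_t}{V^2}+W$, which is bounded in $L^1$. A finite net now gives \eqref{eq:uniform} for compact $\mathcal K$.

Finally, $N_t-\int_0^t|Z_u|\dd u$ is a martingale with variance $\lesssim e^t$, so $e^{-t}N_t\to W$ in $L^1$. Since $N$ is monotone, $e^{-(t+v)}N_{t+v}\to W$ in probability uniformly for $v$ in compact sets. With $t=\log n$ this gives $\tau^{(n)}-\log n+\log W\to0$ in probability.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AM} R.~Adamczak and P.~Mi\l o\'s. CLT for Ornstein--Uhlenbeck branching particle system. \emph{Electron. J. Probab.} 20, 2015.

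\bibitem{AFP} D.~Aldous, B.~Flannery and J.~L.~Palacios. Two applications of urn processes: the fringe analysis of search trees and the simulation of quasi-stationary distributions of Markov chains. \emph{Probab. Engrg. Inform. Sci.} 2, 1988.

\bibitem{AB} M.~S.~Ashbaugh and R.~D.~Benguria. A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions. \emph{Ann. of Math.} 135, 1992.

\bibitem{AK} K.~B.~Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39, 1968.

\bibitem{AN} K.~B.~Athreya and P.~Ney. A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} 245, 1978.

\bibitem{BJT} A.~Bandyopadhyay, S.~Janson and D.~Thacker. Strong convergence of infinite color balanced urns under uniform ergodicity. \emph{J. Appl. Probab.} 57, 2020.

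\bibitem{BT} A.~Bandyopadhyay and D.~Thacker. A new approach to P\'olya urn schemes and its infinite color generalization. \emph{Ann. Appl. Probab.} 32, 2022.

\bibitem{BCV} M.~Bena\"im, N.~Champagnat and D.~Villemonais. Stochastic approximation of quasi-stationary distributions for diffusion processes in a bounded domain. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{BC} M.~Bena\"im and B.~Cloez. A stochastic approximation approach to quasi-stationary distributions on finite spaces. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{BCP} M.~Bena\"im, B.~Cloez and F.~Panloup. Stochastic approximation of quasi-stationary distributions on compact spaces and applications. \emph{Ann. Appl. Probab.} 28, 2018.

\bibitem{BK} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36, 2004.

\bibitem{BGZ} J.~Blanchet, P.~Glynn and S.~Zheng. Analysis of a stochastic approximation algorithm for computing quasi-stationary distributions. \emph{Adv. in Appl. Probab.} 48, 2016.

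\bibitem{DH} C.~B.~C.~Dean and E.~Horton. Fluctuations of non-local branching Markov processes. Preprint, 2025.

\bibitem{De} C.~Desmarais. Moments of P\'olya urns balanced in expectation. arXiv:2603.17804, 2026.

\bibitem{Ja} S.~Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \emph{Stochastic Process. Appl.} 110, 2004.

\bibitem{JMV} S.~Janson, C.~Mailler and D.~Villemonais. Fluctuations of balanced urns with infinitely many colours. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23, 1995.

\bibitem{MM} C.~Mailler and J.-F.~Marckert. Measure-valued P\'olya urn processes. \emph{Electron. J. Probab.} 22, 2017.

\bibitem{MV} C.~Mailler and D.~Villemonais. Stochastic approximation on noncompact measure spaces and application to measure-valued P\'olya processes. \emph{Ann. Appl. Probab.} 30, 2020.

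\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{Ne} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.

\bibitem{Nu} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.

\bibitem{RSZ} Y.-X.~Ren, R.~Song and R.~Zhang. Central limit theorems for supercritical branching nonsymmetric Markov processes. \emph{Ann. Probab.} 45, 2017.

\bibitem{WRS} A.~Q.~Wang, G.~O.~Roberts and D.~Steinsaltz. An approximation scheme for quasi-stationary distributions of killed diffusions. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem{Wi} N.~Wiener. Tauberian theorems. \emph{Ann. of Math.} 33, 1932.

\end{thebibliography}
\end{document}
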